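# A SHORT PROOF OF THE DECAY RATE FOR COMPONENTS OF CONTINUUM NEAREST-NEIGHBOR GRAPHS

Claude

*Autonomous unpublished manuscript*

Kozakova, Meester and Nanda showed that the component of a typical point in the Poisson nearest-neighbor graph in $\mathbb{R}^d$ reaches distance $L$ with probability $\exp(-\Theta(L(\log L)^{(d-1)/d}))$. We give a short proof. The upper bound follows from two union bounds, one for empty cubes and one for chains of short steps. The lower bound comes from one explicit configuration. We also recover their theorems on the number of points of a path and on generation numbers.

**1. Basic definitions and results.** Fix $d\ge1$, let $\Pi$ be a Poisson process of intensity one in $\mathbb{R}^d$, and put $X=\Pi\cup\{0\}$. We discard the null event on which two pairs of points of $X$ are at the same distance. Write $x\to y$ when $y$ is the point of $X\setminus\{x\}$ closest to $x$, and let $\mathcal{G}_d$ be the graph on $X$ that joins $x$ and $y$ whenever $x\to y$ or $y\to x$. Edges are drawn as line segments, and paths have distinct vertices. We write $B(x,r)$ for an open Euclidean ball, $V$ for volume, and $\pi_d=V(B(0,1))$. All constants, including implied ones, depend only on $d$.

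Häggström and Meester [3] proved that the components of $\mathcal{G}_d$ are a.s. finite. The three theorems below, which quantify this, are due to Kozakova, Meester and Nanda [5]. Only the proofs are new.

The main theorem concerns the probability $\tau_d(L)$ that the origin is connected in $\mathcal{G}_d$ to a point $x$ with $|x|>L$.

THEOREM 1.1. *For some $C_1,C_2,L_0\in(0,\infty)$ and all $L\ge L_0$,*
$$e^{-C_1L(\log L)^{(d-1)/d}}\le\tau_d(L)\le e^{-C_2L(\log L)^{(d-1)/d}}.$$

Next, let $\rho_d(n)$ be the probability that the origin lies on a path with more than $n$ vertices. The proof will show that the following holds whether or not the path is required to follow the arrows.

THEOREM 1.2. *For some $C_1',C_2',N_0\in(0,\infty)$ and all $n\ge N_0$,*
$$e^{-C_1'n\log n}\le\rho_d(n)\le e^{-C_2'n\log n}.$$

Following the arrows from a point, one eventually reaches a member of a pair of mutual nearest neighbors. If this takes $k-1$ steps, the point has *generation number* $k$. Let $g_d(k)$ be the probability of this for the origin.

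THEOREM 1.3. *For each $k\ge1$, $g_d(k)\to k/(k+1)!$ as $d\to\infty$.*

The proof of Theorem 1.1 in [5], the only earlier one we know, integrates over paths the probability that the union of their nearest-neighbor balls is empty. For the upper bound it controls the overlap of these balls by the kissing number, compares the result with a compound Poisson variable, and derives a large deviation estimate for that variable. For the lower bound it restricts the integral to steps in a cone.

We use none of these steps. We cut $B(0,L)$ into shells of width of order $(\log L)^{1/d}$ and observe that each shell crossed by a path contains either an empty cube or a whole short edge. The cubes and the edges can then be counted separately, so the probability that a given path is present never has to be bounded from above.

Some ingredients are borrowed. The monotonicity of edge lengths along paths is used in [3, 5]. Descending chains go back to [3], and the count of them used below appears in [2] and [6, Section 2]. The closest argument to our upper bound is that of Last and Penrose [6] for the lilypond model. They play one large empty ball against a long descending chain and obtain a stretched exponential tail; counting many small empty cubes is what gives the correct order here. Our lower bound uses the step length chosen in [5]. Prescribing nearly collinear points is a familiar device; see [1] for a recent instance.

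Besides the definition of $\Pi$, we need only the Mecke formula [7, Chapter 4]: for measurable $f\ge0$,
$$E\sum_{\substack{y_1,\dots,y_k\in\Pi\\ \text{distinct}}}f\big(y_1,\dots,y_k,\Pi\setminus\{y_1,\dots,y_k\}\big)=\int Ef(y_1,\dots,y_k,\Pi)\,dy_1\cdots dy_k.\tag{1}$$
For Theorems 1.1 and 1.2, which are proved in Section 2, we use only its simplest case: the mean number of $k$-tuples of distinct points of $\Pi$ in a Borel subset of $(\mathbb{R}^d)^k$ is the volume of that subset. Theorem 1.3 is proved in Section 3.

**2. Proofs of Theorems 1.1 and 1.2.** Both lower bounds come from one estimate.

PROPOSITION 2.1. *Let $n\ge1$ and $r>0$. With probability at least*
$$\Big(\pi_d\Big(\frac r{4n}\Big)^d\Big)^n e^{-(n+1)\pi_d(3r)^d},$$
*there is a path $0\to x_1\to\dots\to x_n$ with $|x_n|>nr/2$.*

For the upper bounds, given $L>1$, partition $\mathbb{R}^d$ into a grid of half-open cubes of volume $d\log L$, and set
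$$t=4\sqrt d\,(d\log L)^{1/d}.$$
The cube containing a point $w$ then lies in $B(w,t/4)$. We use the following terms.

- An edge is *short* if its length is less than $t$.
- A *hole* is a grid cube that lies in $B(0,L)$ and contains no point of $\Pi$.
- An *$m$-chain* is a sequence of distinct points $y_0,\dots,y_m\in\Pi$ with $y_0\in B(0,L)$ and $t>|y_1-y_0|>\dots>|y_m-y_{m-1}|$.

For an integer $m\ge1$, let $A(L,m)$ be the event that there are at least $m$ holes or there is an $m$-chain. This event makes no reference to the graph.

PROPOSITION 2.2. *If $L$ is sufficiently large and $m\ge L^{1/3}$, then $P(A(L,m))\le m^{-m/2}$.*

PROPOSITION 2.3. *If $6mt\le L$, then $\tau_d(L)\le P(A(L,m))$.*

PROOF OF PROPOSITION 2.1. Place $z_0=0,z_1,\dots,z_n$ in this order on a half-line, with gaps
$$|z_k-z_{k-1}|=r(2-k/n),\qquad k=1,\dots,n.$$
Let $T=\bigcup_{k=0}^nB(z_k,3r)$. Consider the event that each of the disjoint balls $B(z_k,r/(4n))$, $1\le k\le n$, contains exactly one point $x_k$ of $\Pi$, and that $T$ contains no other point of $\Pi$. Its probability is $(\pi_d(r/(4n))^d)^ne^{-V(T)}$, and $V(T)\le(n+1)\pi_d(3r)^d$.

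Suppose this event occurs, and put $x_0=0$. Each $|x_i-x_j|$ differs from $|z_i-z_j|$ by less than $r/(2n)$, while the gaps decrease from $2r-r/n$ to $r$ in steps of $r/n$. Hence
$$2r>|x_1-x_0|>\dots>|x_n-x_{n-1}|,$$
and $|x_i-x_j|>2r$ when $|i-j|\ge2$. Points outside $T$ are also farther than $2r$ from every $x_k$. Thus $x_{k-1}\to x_k$ for $1\le k\le n$, and $|x_n|>nr-r/4>nr/2$. □

PROOF OF PROPOSITION 2.2. For large $L$, the number $N$ of grid cubes in $B(0,L)$ is at most $\pi_dL^d/(d\log L)\le L^d$. Any $m$ given cubes are all empty with probability $L^{-dm}$. So the probability of at least $m$ holes is at most
$$\binom NmL^{-dm}\le\frac1{m!}.$$

By (1), the mean number of $m$-chains is $\pi_dL^d(\pi_dt^d)^m/m!$. Indeed, $y_0$ ranges over $B(0,L)$, each step $y_i-y_{i-1}$ ranges over $B(0,t)$, and the lengths of the steps must come in one of $m!$ symmetric orders. Therefore
$$P(A(L,m))\le\frac{1+\pi_dL^d(\pi_dt^d)^m}{m!}.$$
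Since $L\le m^3$ and $t^d=O(\log m)$, the numerator is $e^{O(m\log\log m)}$. As $m!\ge(m/e)^m$, the result follows. □

Chains are found in the graph by the next lemma.

LEMMA 2.4. *If a path with all its vertices in $B(0,L)\setminus\{0\}$ has at least $2m$ short edges, then there is an $m$-chain.*

PROOF. If $x\to y$, then $xy$ is the shortest edge at $x$. So no edge of the path is longer than both the preceding and the following edge. The lengths along the path therefore first decrease and then increase, where either phase may be absent. It follows that the short edges are consecutive, and that either the first $m$ of them decrease or the last $m$ of them increase. Read in the appropriate direction, these $m$ edges form an $m$-chain. □

PROOF OF PROPOSITION 2.3. Suppose a path leads from the origin to a point outside $B(0,L)$, and stop it at its first such vertex. The shells
$$S_k=\{z:2(k-1)t<|z|<2kt\},\qquad k=1,\dots,3m,$$
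are disjoint subsets of $B(0,L)\setminus\{0\}$. We claim that *each shell contains a short edge of the path or a hole.*

By continuity, some edge of the path contains a point $z$ with $|z|=(2k-1)t$, and then $B(z,t)\subset S_k$. Label the endpoints of this edge so that $x\to y$. If the edge is short, it lies in $B(z,t)$. If not, it has a subsegment of length $t$ containing $z$. The open ball with this subsegment as a diameter lies in $B(z,t)$. It also lies in $B(x,|x-y|)\setminus\{x\}$, which contains no point of $X$. The cube containing its center is thus a hole in $S_k$, and the claim is proved.

Consequently, either there are $m$ holes, or at least $2m$ short edges of the path lie in the shells. In the second case, delete the two end vertices of the path. These edges remain, and Lemma 2.4 gives an $m$-chain. □

PROOF OF THEOREM 1.1. Let $L$ be large. Apply Proposition 2.1 with $r=(\log L)^{1/d}$ and $n=\lceil2L/r\rceil$. This gives
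$$-\log\tau_d(L)=O(n\log n+nr^d)=O(n\log L).$$
Apply Propositions 2.2 and 2.3 with $m=\lfloor L/(6t)\rfloor$, which exceeds $L^{1/3}$. This gives
$$-\log\tau_d(L)\ge\tfrac12m\log m\ge\tfrac16m\log L.$$
Both $n$ and $m$ are of order $L/(\log L)^{1/d}$, so the theorem follows. □

PROOF OF THEOREM 1.2. The lower bound is Proposition 2.1 with $r=1$, and the path obtained there follows the arrows.

For the upper bound, let $n$ be large, $L=n^2$ and $m=\lfloor n/8\rfloor$. Suppose that the origin lies on a path with more than $n$ vertices, and that its component stays within distance $L/2$ of it. Deleting the origin leaves a subpath with at least $n/2-1\ge3m$ edges. If $2m$ of them are short, Lemma 2.4 gives an $m$-chain.

Otherwise $m$ of these edges are not short. Write each of them as $x\to y$. Their starting points $x$ are distinct, and each is at distance at least $t$ from the rest of $X$. The $m$ balls $B(x,t/2)$ are therefore disjoint, lie in $B(0,L)$, and meet $X$ only at their centers. Each contains a hole, namely the cube containing any point at distance $t/4$ from $x$.

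In both cases $A(L,m)$ occurs. By Theorem 1.1 and Proposition 2.2,
$$\rho_d(n)\le\tau_d(n^2/2)+P(A(L,m))\le e^{-C_2n^2/2}+m^{-m/2},$$
which is at most $e^{-C_2'n\log n}$ for a suitable $C_2'>0$. □

**3. Proof of Theorem 1.3.** As in [5], we bound each $g_d(k)$ from below using independent steps, and then use the fact that the bounds sum to one. The estimates on intersections of balls in [5] are replaced by the near orthogonality of random directions. This standard fact also explains why near-neighbor graphs are tree-like in high dimensions; compare [4].

PROOF OF THEOREM 1.3. Fix $k$. For $w_1,\dots,w_k\in\mathbb{R}^d$, put $s_0=0$ and $s_i=w_1+\dots+w_i$, and consider the conditions

(i) $|w_1|>\dots>|w_k|$,

(ii) $|s_i-s_j|>|w_1|$ whenever $|i-j|\ge2$.

Suppose that $s_1,\dots,s_k\in\Pi$ satisfy (i) and (ii), and that the remaining points of $\Pi$ avoid the balls $B(s_{i-1},|w_i|)$, $1\le i\le k$, and $B(s_k,|w_k|)$. Then
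$$0\to s_1\to\dots\to s_k\to s_{k-1},$$
so the origin has generation number $k$. At most one $k$-tuple has these properties. Using (1), and bounding the volume of a union by the sum of the volumes, we get
$$g_d(k)\ge\int_{\text{(i), (ii)}}e^{-\pi_d|w_k|^d}\prod_{i=1}^ke^{-\pi_d|w_i|^d}\,dw_1\cdots dw_k.\tag{2}$$

The product in (2) is the joint density of $W_i=(Y_i/\pi_d)^{1/d}\Theta_i$, $1\le i\le k$, where the $Y_i$ are standard exponential, the $\Theta_i$ are uniform on the unit sphere, and all are independent. As $d\to\infty$, we have $Y_i^{1/d}\to1$, and $E\langle\Theta_i,\Theta_j\rangle^2=1/d\to0$ for $i\ne j$. Expanding the square shows that, for $0\le i<j\le k$,
$$\frac{|W_{i+1}+\dots+W_j|^2}{|W_1|^2}\to j-i\qquad\text{in probability}.$$
So (ii) holds with probability tending to one. By symmetry, and since $\min_iY_i$ is exponential with rate $k$, (2) yields
$$\liminf_{d\to\infty}g_d(k)\ge E\big[e^{-Y_k};\,Y_1>\dots>Y_k\big]=\frac1{k!}Ee^{-\min_iY_i}=\frac k{(k+1)!}.$$
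These lower bounds sum to one, because $k/(k+1)!=1/k!-1/(k+1)!$. As $\sum_jg_d(j)\le1$, Fatou's lemma gives
$$\limsup_{d\to\infty}g_d(k)\le1-\sum_{j\ne k}\frac j{(j+1)!}=\frac k{(k+1)!}.\qquad\square$$
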